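\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Renormalizing the Triple Lattice PETs by a Cube Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple lattice PETs are polygon exchanges depending on a parameter $s\in(0,1)$. R.~Yi proved that the family is renormalizable, by means of three computer verifications and two inductions on the parameter. We give a short proof by hand, with no induction on the parameter. Each map is the cube of a piecewise rotation, and the theorem reduces to one first return calculation for a map of a hexagon with three branches.
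\end{abstract}

\maketitle

\section{Introduction}
A \emph{polytope exchange transformation} (PET) cuts a polytope into finitely many smaller ones and reassembles it by translating the pieces. The map is undefined along the cuts. Accordingly, statements about planar maps in this paper are meant outside finitely many line segments, and we omit the cases of equality when dividing a region into pieces.

\begin{definition}
Let $f:X\to X$ and $p\in Y\subset X$. The \emph{return time} of $p$ is the least $n\ge1$ with $f^n(p)\in Y$. The \emph{first return map} is $f|_Y(p)=f^n(p)$.
\end{definition}

\subsection{Background}
To renormalize a family of maps is to find members of the family among its own first return maps. Rauzy \cite{R} did this for interval exchanges. Planar families were treated by Hooper \cite{H}, Schwartz \cite{S1,S2}, and Lowenstein and Vivaldi \cite{LV}.

Yi \cite{Y} obtained the triple lattice PETs from Schwartz's multigraph construction and proved Theorem \ref{main} below. Hers is the only earlier proof we know. It follows twelve polyhedra by computer over each of three parameter intervals, and reaches the other parameters by two geometric inductions.

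We use no result of these papers, but we borrow several ideas. The return domains for $s>1/2$ are Yi's. Lemma \ref{right} replaces her removal of central tiles, which parallels the insertion symmetry of \cite[\S4.3]{S1}. The translation in Case 2 of Lemma \ref{left} is one of those that her first induction shortens. The link between PETs and piecewise rotations is standard (see \cite[\S1.1]{Y}), and rotations followed by reduction modulo a lattice were studied in \cite{AKT}. Comparing return maps with a fixed prototype is the method of \cite{LV}. What we add is that the triple lattice PET has a cube root whose return maps can be written down for all parameters at once.

\subsection{Triple Lattice PETs}\label{def}
We use oblique coordinates: $(x,y)$ denotes the point with Cartesian coordinates $(2x+y,\sqrt3\,y)$. Its squared length is $4(x^2+xy+y^2)$, so exchanging $x$ and $y$ is an isometry. The rotation $\rho$ by $2\pi/3$ about the origin satisfies
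\[
\rho^{-1}(x,y)=(y,-x-y).
\]
We write $a\bmod b$ for the remainder in $[0,b)$.

For $s\in(0,1]$ and $i\in\Z/3$, put
\[
X_s=[0,1]\times[0,s],\qquad F_i=\rho^i X_s,\qquad
L_i=\rho^i\big(\Z(0,s)+\Z(-1,1)\big).
\]
Both $F_i$ and $F_{i+1}$ are fundamental domains for $L_i$ (Section \ref{fund}). Let $g_i:F_i\to F_{i+1}$ send each point to its representative modulo $L_i$, and let $f'_s=g_2g_1g_0$. Write
\[
1=ks+r,\qquad k=\lfloor 1/s\rfloor,\qquad 0\le r<s.
\]
The \emph{cut-and-paste} map $C(x,y)=((x-r)\bmod 1,\,y)$ moves the strip $x<r$ to the right end of $X_s$.

\begin{definition}
The \emph{triple lattice PET} is $f_s=Cf'_sC^{-1}:X_s\to X_s$.
\end{definition}

\begin{remark}\label{conv}
Our $F_i$ meet at a vertex, as in \cite[\S2.1]{Y}, and $C$ is the operation described in \cite[Figure 2]{Y}. The wording elsewhere in \cite{Y} differs; in particular \S1.3 calls the $F_i$ centered at the origin. Section \ref{data} checks that the map defined here, and not the centered variant, is the one Yi tabulates and renormalizes.
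\end{remark}

\subsection{Main Result}
Set $R_1(s)=s/(1+s-s\lfloor1/s\rfloor)$ and $R_2(s)=(1-s)/s$. Let $R$ be $R_1$ on $(0,\frac12)$, $R_2$ on $[\frac12,\frac23)$, and $R_1\circ R_2$ on $[\frac23,1)$.

\begin{theorem}[Renormalization, Yi]\label{main}
For every $s\in(0,1)$, with $t=R(s)$, there are a parallelogram $Y_s\subset X_s$ and a similarity $\psi_s$ of $Y_s$ onto $X_t$ such that
\[
f_s|_{Y_s}=\psi_s^{-1}\circ f_t\circ\psi_s .
\]
\end{theorem}

\subsection{Outline}
Section 2 constructs the cube root. Section 3 describes the hexagon map. Section 4 proves Theorem \ref{main}. Section 5, which the proof does not use, compares our formulas with Yi's data.

\section{Preliminaries}
\subsection{Fundamental Domains}\label{fund}
We have
\[
L_0=\{x\in\Z,\ x+y\in s\Z\},\qquad L_2=\rho^{-1}L_0=\{y\in s\Z,\ x+y\in\Z\}.
\]
A point has a unique representative in $X_s$ modulo $L_0$: reduce $x$ modulo $1$, and then $y$ modulo $s$. For $L_2$, reduce in the other order. Rotating, we see that $F_i$ is a fundamental domain for $L_i$ and for $L_{i-1}$.

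\subsection{The Cube Root}
By symmetry $g_i=\rho^ig_0\rho^{-i}$. Since $\rho^2=\rho^{-1}$, it follows that $f'_s=(\rho^{-1}g_0)^3$. Therefore
\[
f_s=h^3,\qquad\text{where } h=C\rho^{-1}g_0\,C^{-1}.
\]
The map $\rho^{-1}g_0$ sends $(\xi,y)$ to the representative $(\xi',y')\in X_s$ of $(y,-\xi-y)$ modulo $L_2$. This point is determined by
\begin{equation}\label{root}
y'\equiv-\xi-y\pmod s,\qquad \xi'+y'\equiv-\xi\pmod 1 .
\end{equation}

The next lemma converts first returns of $h$ into first returns of $f_s$.

\begin{lemma}\label{cube}
Let $E\subset Y\subset X_s$ with $h|_Y(E)\subset E$. Suppose that the return times to $Y$ of the points of $E$ under $h$ are all $\equiv1$, or all $\equiv2$, modulo $3$. Then $f_s|_Y=(h|_Y)^3$ on $E$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the common residue. The $j$th return to $Y$ occurs at a time congruent to $j\varepsilon$. So the first return at a time divisible by $3$ is the third one.
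\end{proof}

\subsection{Renormalization Map}
For $0<b\le a$ we have $R_1(b/a)=b/(b+(a\bmod b))$. In particular $R_1$ is the identity on $(\frac12,1]$, and $R_1(\frac12)=1=R_2(\frac12)$. If $s>\frac12$, then $r=1-s$ and $R_2(s)=r/s$. Hence
\begin{equation}\label{R}
R(s)=\begin{cases}
s/(s+r)&\text{if } s\le\frac12,\\
r/(r+q),\quad q=s\bmod r,&\text{if } s>\frac12.
\end{cases}
\end{equation}

\section{The Hexagon Picture}
Let $0\le c<b$ and $d=b-c$. Divide the parallelogram $W(b,c)=[0,b+c]\times[0,b]$ into two equilateral triangles and a hexagon (Figure \ref{fig}):
\[
T_-=\{x+y<d\},\qquad K=\{d<x+y<2b\},\qquad T_+=\{x+y>2b\}.
\]
When $c=0$, the set $T_+$ is empty and $K$ degenerates to a triangle. Define $M=M_{b,c}$ on $K$ by
\begin{equation}\label{M}
M(x,y)=(2b-x-y',\,y'),\qquad
y'=\begin{cases}(-c-x-y)\bmod b&\text{if }x<b,\\ 2b-x-y&\text{if }x>b.\end{cases}
\end{equation}
Written out, $M$ has three branches:
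\begin{equation}\label{branches}
\begin{aligned}
P(x,y)&=(y+c,\ b+d-x-y)&&\text{if }x<b,\ x+y<b+d,\\
Q(x,y)&=(y-d,\ 2b+d-x-y)&&\text{if }x<b,\ x+y>b+d,\\
S(x,y)&=(y,\ 2b-x-y)&&\text{if }x>b.
\end{aligned}
\end{equation}
In each case the image lies in $W(b,c)$ and has coordinate sum $2b-x\in(d,2b)$. Thus $M(K)\subset K$. Define a map of $W(b,c)$ by
\[
\Phi_{b,c}=M^3\ \text{ on }K,\qquad \Phi_{b,c}=\mathrm{id}\ \text{ on }T_-\cup T_+ .
\]
The construction is homogeneous: dilation by $\lambda>0$ conjugates $\Phi_{b,c}$ to $\Phi_{\lambda b,\lambda c}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.55cm,0cm)},y={(0.275cm,0.476cm)}]
\fill[gray!25] (0,0)--(4,0)--(0,4)--cycle;
\fill[gray!25] (7,7)--(10,7)--(10,4)--cycle;
\draw (0,0)--(10,0)--(10,7)--(0,7)--cycle;
\draw (4,0)--(0,4) (7,7)--(10,4) (7,0)--(7,7) (4,7)--(7,4);
\draw[very thick,dashed] (0,3)--(3,3)--(3,7)--(0,7)--cycle;
\node at (1.3,1.3) {$T_-$}; \node at (9,6) {$T_+$};
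\node at (4.7,2.8) {$P$}; \node at (6,6) {$Q$}; \node at (8.5,2.8) {$S$};
\end{tikzpicture}
\caption{$W(b,c)$ for $b:c=7:3$. The hexagon $K$ is white and is divided according to the branches of $M$. The dashed parallelogram is the return domain of Lemma \ref{left}.}
\label{fig}
\end{figure}

\section{Proof of the Renormalization Theorem}
\subsection{Outline of the Proof}
We find the map $\Phi$ twice as a first return map of $f_s$: at the right end of $X_s$ for every $s$, and at the upper left corner for $s>\frac12$. For a parameter $t>\frac12$ the right end is all of $X_t$, so $f_t$ is itself one of the maps $\Phi$. The theorem then follows by scaling.

\subsection{The Right End}
\begin{lemma}\label{right}
Let $s\in(0,1]$, $m=(k-1)s$ and $Y=[m,1]\times[0,s]$. The translation of $Y$ onto $W(s,r)$ conjugates $f_s|_Y$ to $\Phi_{s,r}$. If $s>\frac12$, then $X_s=W(s,1-s)$, $f_s=\Phi_{s,1-s}$, and $h=M_{s,1-s}$ on $K$.
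\end{lemma}

\begin{proof}
Note that $m+s+r=1$. Move the origin so that $Y=W(s,r)$ and $X_s=[-m,s+r]\times[0,s]$. Before the cut-and-paste, the point $(x,y)$ had first coordinate $\xi=x-s+1$ if $x<s$, and $\xi=x-s$ if $x>s$. By \eqref{root}, $h(x,y)$ is the point $(x',y')\in X_s$ with
\begin{equation}\label{h}
y'=\begin{cases}(-r-x-y)\bmod s&\text{if }x<s,\\ (-x-y)\bmod s&\text{if }x>s,\end{cases}
\qquad x'\equiv 2s-x-y'\pmod 1 .
\end{equation}
Comparison with \eqref{M} gives $h=M_{s,r}$ on $K$. As $K$ is invariant, $f_s|_Y=M_{s,r}^3$ there.

The triangles $T_-$ and $T_+$ are preserved by the respective rotations of order three
\[
\sigma_-(x,y)=(y,\ s-r-x-y),\qquad \sigma_+(x,y)=(y+r,\ 3s-x-y).
\]
Put $e=(m,0)$ and read first coordinates modulo $1$. If $k=1$, then $e=0$. If $k\ge2$, then $T_--e$ and $T_++e=T_+-(s+r,0)$ lie in $\{x<0\}$, outside $Y$. In either case, substitution in \eqref{h} gives
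\[
h(p)=\sigma_\pm(p)\pm e,\qquad h(p\pm e)=\sigma_\pm(p)\qquad(p\in T_\pm).
\]
So $f_s=h^3$ exchanges $p$ and $p\pm e$, and $f_s|_Y(p)=p$. The last assertion of the lemma is the case $k=1$.
\end{proof}

\subsection{The Upper Left Corner}
\begin{lemma}\label{left}
Let $s\in(\frac12,1)$, $r=1-s$, $q=s\bmod r$ and $Y=[0,r]\times[s-r-q,s]$. The isometry
\[
(x,y)\mapsto(u,v)=(s-y,\ r-x)
\]
of $Y$ onto $W(r,q)$ conjugates $f_s|_Y$ to $\Phi_{r,q}$.
\end{lemma}

\begin{proof}
Let $K$ be the hexagon of $X_s=W(s,r)$. By Lemma \ref{right}, $h$ acts on $K$ by \eqref{branches}, with $b=s$, $c=r$ and $d=s-r$. We will use
\[
u+v=1-x-y,\qquad s+r=1,\qquad q=d\bmod r .
\]
We first compute the first return of $h$ to $V=K\cap\{x<r\}$, which contains $K\cap Y$. Let $(x,y)\in V$.

\smallskip
\emph{Case 1: $y<d$, that is, $u>r$.} The orbit begins
\[
(x,y)\overset{P}{\longmapsto}(y+r,\ s+d-x-y)\overset{Q}{\longmapsto}(s-x-y,\ x+d).
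\]
Indeed, the middle point has first coordinate in $(r,s)$ and coordinate sum $2s-x>s+d$. The last point is in $V$ because $x+y>d$. So the return time is $2$, and
\begin{equation}\label{one}
(u,v)\mapsto(v,\ 2r-u-v).
\end{equation}

\emph{Case 2: $y>d$ and $x+y<s+d$.} Any point satisfying these two inequalities, whether in $V$ or not, has $x<s<y+r$. Its orbit begins
\[
(x,y)\overset{P}{\longmapsto}(y+r,\ w)\overset{S}{\longmapsto}(w,\ x),\qquad w=s+d-x-y\in(0,s).
\]
If $w<r$, the orbit has reached $V$. If $w>r$, the next point is $P(w,x)=(x+r,y)$. It lies outside $V$ and satisfies the same two inequalities, with $w-r$ in place of $w$. So the return time is $3j+2$, where $j=\lfloor w/r\rfloor$, and the point of return is $(w-jr,\ x+jr)$. Its coordinates $(u',v')$ satisfy
\[
v'\equiv-w=r-d-u-v\pmod r,\qquad u'+v'=1-w-x=2r-u .
\]
In other words,
\begin{equation}\label{two}
(u,v)\mapsto(2r-u-v',\ v'),\qquad v'=(-q-u-v)\bmod r .
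\end{equation}

\emph{Case 3: $x+y>s+d$, that is, $u+v<r-d$.} This requires $d<r$, so $d=q$. One application of $Q$ returns the point to $V$, and
\begin{equation}\label{three}
(u,v)\mapsto(r-q-u-v,\ u).
\end{equation}

\smallskip
Now consider the three parts of $W(r,q)$.

On the hexagon $r-q<u+v<2r$ we have $x+y>d$, so the point is in $V$, and Case 3 does not occur. Formulas \eqref{one} and \eqref{two} are exactly the definition \eqref{M} of $M_{r,q}$, which preserves this hexagon. Hence $h|_Y=M_{r,q}$ there, with all return times $\equiv2\pmod 3$. Lemma \ref{cube} gives $f_s|_Y=M_{r,q}^3$.

On the triangle $u+v<r-q$ we are in Case 2 or Case 3. In Case 2 the point returns to $V$ at $(r+q+v,\ r-q-u-v)$, which is outside $Y$. Case 1 then takes it to $(r-q-u-v,\ u)$, after $3j+4$ steps in all. So in both cases $h|_Y$ is the rotation \eqref{three} of this triangle, with return time $\equiv1\pmod3$. The rotation has order three, so $f_s|_Y$ is the identity by Lemma \ref{cube}.

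On the triangle $u+v>2r$ we have $x+y<d$, and $f_s$ is the identity by Lemma \ref{right}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $s\le\frac12$, take $Y_s$ from Lemma \ref{right} and put $(b,c)=(s,r)$. If $s>\frac12$, take $Y_s$ from Lemma \ref{left} and put $(b,c)=(r,q)$. In both cases an isometry $\theta:Y_s\to W(b,c)$ conjugates $f_s|_{Y_s}$ to $\Phi_{b,c}$. By \eqref{R},
\[
t=R(s)=\frac{b}{b+c}\in(\tfrac12,1].
\]
The similarity $\psi_s=\theta/(b+c)$ therefore maps $Y_s$ onto $W(t,1-t)=X_t$ and conjugates $f_s|_{Y_s}$ to $\Phi_{t,1-t}$. By Lemma \ref{right}, this map is $f_t$. \qed

\begin{remark}
For $\frac12<s<\frac23$ we obtain $Y_s=[0,1-s]\times[0,s]$ and $\psi_s(x,y)=(s-y,\,1-s-x)/s$. These are the set and the similarity of \cite[\S4.2]{Y}, which Yi uses to study the limit set at $s=(\sqrt5-1)/2$.
\end{remark}

\section{Comparison with the Computational Data}\label{data}
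This section justifies Remark \ref{conv}. Let $\frac12<s<1$, $r=1-s$ and $d=2s-1$. In \cite[\S7.1]{Y}, the map $f_s$ is specified by twelve polyhedra $D_0,\dots,D_{11}$ with coefficient tuples. There $X_s$ is drawn with its center at the origin, and a listed vertex $(\alpha,\beta,s)$ is our point $\big((\alpha-\beta+1)/2,\ \beta+s/2\big)$. A tuple $[m_0,m_1,n_0,n_1]$ stands for the Cartesian vector $(m_0s+m_1,\ \sqrt3(n_0s+n_1))$.

Our fixed triangles $T_-$ and $T_+$ are the slices of $D_6$ and $D_0$. On $K$, composing three branches of \eqref{branches} gives the following table. Branches are listed in the order of application.
\[
\begin{array}{c|l|c|c|c}
\text{branches}&\text{region in }K&\text{translation}&\text{tuple}&\text{domain}\\ \hline
PPP&x<s,\ y<d,\ x+y>s&(0,0)&[0,0,0,0]&D_{11}\\
PPS&x>r,\ x+y<s&(-r,r)&[1,-1,-1,1]&D_3\\
PQP&x<r,\ y<d&(s,0)&[2,0,0,0]&D_8\\
PSP&y>d,\ x+y<s+d&(r,0)&[-2,2,0,0]&D_4\cup D_5\\
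QPS&r<x<s,\ x+y>s+d&(-r,-d)&[0,-1,-2,1]&D_2\\
QQQ&x<r,\ x+y>s+d&(0,0)&[0,0,0,0]&D_7\\
SPP&x>s,\ y>r&(0,-r)&[1,-1,1,-1]&D_9\\
SPQ&y<r,\ x+y>1&(-s,d)&[0,-1,2,-1]&D_{10}\\
SPS&x>s,\ x+y<1&(-r,0)&[2,-2,0,0]&D_1
\end{array}
\]
All twelve tuples agree with Yi's. The domains agree too, once misprints in her vertex list are corrected as her \S4.4 requires: the first entry of $D_0$ and of $D_9$ should be $3/2$, and the first two coordinates of each vertex of $D_2$ should be doubled.

By contrast, suppose all three $F_i$ were centered at the origin. Then $f'_s$ would fix every point of the hexagon $F_0\cap F_1\cap F_2=\{|x|,|y|,|x+y|\le s/2\}$. At $s=\frac23$ this is half of $X_s$ by area, while the fixed domains in Yi's list fill only a quarter. So the centered variant is a different map from hers, whichever cut-and-paste is applied.

\end{document}
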